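\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}

\begin{document}

\title[Exotic Picard groups without resolutions]{The exotic Picard groups at the prime $3$ and height $2$, without resolutions}
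\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goerss, Henn, Mahowald and Rezk that, at the prime $3$, the $K(2)$-local and $E(2)$-local categories have the same group of exotic invertible spectra, and that this group is $\Z/3\times\Z/3$. The proof uses no finite resolution of the sphere, no calculation of the homotopy of the $K(2)$-local Moore spectrum, and no chromatic splitting.
\end{abstract}

\maketitle

\section{Introduction}

The Picard group of a symmetric monoidal category consists of the isomorphism classes of objects which have an inverse for the product. The only invertible spectra are spheres, but Hopkins observed that chromatic localization creates others \cite{HMS}. Write $\cK_n$ and $\cL_n$ for the homotopy categories of $K(n)$-local and $E(n)$-local spectra at a prime $p$. Most invertible objects in these categories can be told apart by their homology. Those which cannot be told from the unit are called \emph{exotic}. They form subgroups
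$$\kappa_n\subseteq\Pic(\cK_n)\qquad\text{and}\qquad \kappa(\cL_n)\subseteq\Pic(\cL_n).$$
Thus $X\in\kappa_n$ if its Morava $E$-homology is that of the sphere, as a twisted module over the Morava stabilizer group, and $Z\in\kappa(\cL_n)$ if $E(n)_*Z\cong E(n)_*$ as comodules.

At height $2$ and $p=3$, Kamiya and Shimomura \cite{KS} showed that $\kappa(\cL_2)$ has order $3$ or $9$. Goerss, Henn, Mahowald and Rezk \cite{GHMR} then determined both groups. We give a new proof of their theorem.

\begin{thm}\label{main}
Let $p=3$. Then $\kappa_2\cong\Z/3\times\Z/3$, and $K(2)$-localization is an isomorphism $\kappa(\cL_2)\to\kappa_2$.
\end{thm}

Sections 3 to 5 prove the first statement, and Section 6 proves the second. As in \cite{GHMR}, the full Picard groups follow from this and from the algebraic results of \cite{Kar} and \cite{HoSa}:
$$\Pic(\cK_2)\cong\Z_3\times\Z_3\times\Z/16\times\Z/3\times\Z/3,\qquad
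\Pic(\cL_2)\cong\Z\times\Z/3\times\Z/3.$$

The proof in \cite{GHMR}, the only complete one we know of, has four large inputs. These are the algebraic and topological resolutions of \cite{Res}, the calculations for the Moore spectrum in \cite{HKM}, the chromatic splitting of \cite{GHM}, and the upper bound of \cite{KS}. We use none of them. Apart from general theory, which is recalled in Section 2, we need three classical facts: the Tate cohomology of a group of order $3$ acting on the Lubin--Tate ring, the relation $\beta_1^6=0$ in the stable stems, and the Kodaira--Spencer isomorphism. The argument has three steps.

\begin{enumerate}
\item The relation $\beta_1^6=0$ yields a horizontal vanishing line, with no calculation of differentials. It follows that $\kappa_2$ embeds in a cohomology group of order $9$.
\item We write down two independent elements. The first comes from an action of the stabilizer group on a set with six points, and is detected by an Euler class. The second is the fiber of a single map, and is invisible to all finite subgroups.
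\item We pass to $\cL_2$ with the chromatic fracture square. The obstruction lies in the top cohomological degree, where duality reduces it to the statement that an invariant power series is constant.
\end{enumerate}

Several ideas are borrowed. The embedding in step (1) is that of \cite{HoSa,KS,GHMR}. The cohomology calculation is a case of a theorem of Symonds \cite{Sym}, which we rederive. The vanishing line appears in \cite{GHMR}, and Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang \cite{BLLLSZ} extended it to height $p-1$ using Farrell--Tate cohomology. Both papers invert $\beta_1$, as we do, and then work out the differentials. Invertible spectra were built from representations of finite quotients by Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska \cite{BBGHPS}, who applied them at $p=2$. Another route to an exotic element at height $p-1$, through duality, is in \cite{BGHS}. The fiber construction in step (2) is from \cite{GHMR}; see also \cite{BBGHPS}. So is the gluing in step (3). Culver and Zhang \cite{CZ} used Gross--Hopkins duality and coinvariants to study $\kappa_n$ at larger primes. What we add is the shortcut in step (1), the six-point construction, the direct treatment of the second element, and the argument of Section 6.

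\section{Background}

From now on $p=3$ and $n=2$. We write $\one=L_{K(2)}S^0$ and $X\otimes Y=L_{K(2)}(X\wedge Y)$. Group cohomology is continuous.

\subsection{Morava $E$-theory and descent}\label{descent}
Let $\E$ be Morava $E$-theory and put $\E_*X=\pi_*(\E\otimes X)$. We have $\E_*=\W[[u_1]][u^{\pm1}]$ with $\W=W(\F_9)$ and $|u|=-2$, and $v_1=u_1u^{-2}$ is invariant modulo $3$. The stabilizer group is $\GG=\bS\rtimes\Gal$, where $\Gal$ is generated by the Frobenius $\phi$ and
$$\bS=\cO^\times,\qquad \cO=\W\langle S\rangle/(S^2=3,\ Sw=\phi(w)S).$$
Fix a primitive eighth root of unity $\omega\in\W$. A central element $z\in\Z_3^\times$ acts on $\E_{2k}$ as $z^{-k}$. Let $\det:\GG\to\Z_3^\times$ be the reduced norm, extended trivially over $\Gal$. The homomorphism $\zeta=\frac16\log\det:\GG\to\Z_3$ is onto, and its kernel $\GG^1$ contains every finite subgroup.

The next lemma is well known.

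\begin{lem}\label{inv}
We have $(\E_0/3)^{\bS}=\F_9$, and hence $(\E_0)^{\GG}=\Z_3$.
\end{lem}

\begin{proof}
If a non-constant power series were invariant, $\F_9((u_1))$ would be finite over its fixed field. A subgroup of finite index in $\bS$ would then act trivially on $\E_0/3$. It would therefore act faithfully on the universal deformation over $\F_9((u_1))$. That formal group has height one, so its automorphism group is abelian. But $\bS$ has no abelian subgroup of finite index. The second claim follows by $3$-adic approximation.
\end{proof}

By \cite{HMS}, a $K(2)$-local spectrum $X$ is invertible if $\E_*X$ is free of rank one. So $X\in\kappa_2$ exactly when $\E_*X$ is free on a $\GG$-invariant class $\iota_X\in\E_0X$. By Lemma \ref{inv}, this class is unique up to $\Z_3^\times$. We use it to identify $\E_*X$ with $\E_*$.

Let $I$ be the fiber of $\one\to\E$. The Hopkins--Ravenel theorem implies that $I^{\otimes m}\to\one$ is null for some $m$; see \cite[Theorem 8.9]{HoSt} and the proof of \cite[Corollary 15]{Str}. Hence, for any exact functor $\Phi$ to spectra, the spectral sequence of the tower $\Phi(I^{\otimes s}\otimes X)$ converges to $\pi_*\Phi X$, with a \emph{finite} filtration $F^s$. Until Section 6 we take $\Phi$ to be the identity.

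For a closed subgroup $H\subseteq\GG$, Devinatz and Hopkins \cite{DH} construct a ring spectrum $\E^{hH}$ with $\E_*\E^{hH}=\map(\GG/H,\E_*)$, and $\E^{h\GG}=\one$. For $X\in\kappa_2$, the tower for $\E^{hH}\otimes X$ gives
$$E_2^{s,t}(H,X)=H^s(H,\E_tX)\Longrightarrow\pi_{t-s}(\E^{hH}\otimes X).$$
These spectral sequences are compatible with products and with restriction to subgroups. For finite $H$ we recover the homotopy fixed point spectral sequence of $\E\otimes X$. We omit $H$ from the notation when $H=\GG$. All our subgroups contain $-1$, so $E_2^{s,t}=0$ unless $4\mid t$. Thus only $d_5,d_9,d_{13},\dots$ can be non-zero.

\begin{rem}\label{wang}
Let $\chi:H\to\Z_3$ be a continuous surjection with kernel $H'$, and choose $\psi\in H$ with $\chi(\psi)=1$. The sequence
$$\E^{hH}\longrightarrow\E^{hH'}\xrightarrow{\ \psi-1\ }\E^{hH'}$$
is short exact on $\E_*(-)$, so it is a fiber sequence. In cohomology it induces the Wang sequence
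$$H^s(H',\E_t)\xrightarrow{\ \psi-1\ }H^s(H',\E_t)\xrightarrow{\ \partial\ }H^{s+1}(H,\E_t),\qquad \partial(x|_{H'})=\pm\chi x.$$
By the geometric boundary theorem, $\chi=\pm\partial(1)\in H^1(H,\E_0)$ is a permanent cycle. Compare \cite[\S8]{DH}.
\end{rem}

\subsection{Farrell--Tate cohomology}
The group $\GG$ has virtual cohomological dimension $4$. For a closed subgroup $H$ and a profinite $\Z_3[[H]]$-module $M$, there are Farrell--Tate groups $\hH^*(H,M)$ and a multiplicative map $H^s(H,M)\to\hH^s(H,M)$, which is an isomorphism for $s\ge5$ \cite{Sym2}. In degree $4$ there is a natural exact sequence
\begin{equation}\label{top}
M\xrightarrow{\ \nu\ }H^4(\GG,M)\longrightarrow\hH^4(\GG,M)\longrightarrow0,
\qquad \nu(gx)=\nu(x)\ \text{ for } g\in\GG.
\end{equation}
To see this, recall that $U=1+3\cO$ is a Poincar\'e duality group of dimension $4$, and that $\GG$ acts trivially on its dualizing module \cite[Proposition 5]{Str}. So $H^4(U,M)$ is equivariantly isomorphic to the coinvariants $M_U$. Define $\nu$ by composing $M\to M_U$ with the corestriction. If $M'$ is the kernel of $\mathrm{Ind}_U^{\GG}M\to M$, then the cokernel of the corestriction is $H^5(\GG,M')=\hH^5(\GG,M')=\hH^4(\GG,M)$.

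Put $\varpi=\omega S$, so that $\varpi^2=-3$. The element $\rho=-\frac12(1+\varpi)$ generates a subgroup $C_3$ of order $3$. Let $N$ be its normalizer in $\GG$. Finite abelian subgroups of $\bS$ lie in fields, so $\GG$ has $3$-rank one. The subgroups of order $3$ are conjugate in $\cO[\frac13]^\times=\bS\cdot\varpi^{\Z}$ by the Skolem--Noether theorem, and hence are conjugate in $\bS$. Brown's formula for groups of rank one, in the profinite form \cite[Theorem 1.3]{Sym}, therefore says that restriction is an isomorphism
\begin{equation}\label{brown}
\hH^*(\GG,M)\cong\hH^*(N,M).
\end{equation}

\subsection{Three classical facts}\label{facts}
Let $\alpha\in H^1(\GG,\E_4)$ and $\beta\in H^2(\GG,\E_{12})$ be the permanent cycles which represent $\alpha_1\in\pi_3S^0$ and $\beta_1\in\pi_{10}S^0$.

\begin{itemize}
\item[(A)] (Hopkins--Miller, Ravenel; see \cite[\S2]{Nave} or \cite[\S2]{HeMS}.) There is a class $\delta\in\hH^0(C_3,\E_6)$ with
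$\hH^*(C_3,\E_*)=\F_9[\beta^{\pm1},\delta^{\pm1}]\otimes\Lambda(\alpha)$.
\item[(B)] (See \cite[Table A3.4]{Rav}.) In $\pi_{60}S^0$ we have $\beta_1^6=0$.
\item[(C)] (Kodaira--Spencer, in the form due to Gross and Hopkins \cite{GH}; see also \cite{Str}.) The module $\Omega^1_{\E_0/\W}$ of continuous differentials is $\bS$-equivariantly isomorphic, as an $\E_0$-module, to $\E_4$ with its action twisted by $\det$.
\end{itemize}

\section{High cohomology and exotic elements}

The centralizer of $C_3$ in $\bS$ is
$$C=\Z_3[\varpi]^\times=C_6\times A,\qquad C_6=C_3\times\{\pm1\},\qquad A=1+3\Z_3[\varpi]\cong\Z_3^2.$$
For $x\in A$ we can write $\log x=3(\zeta(x)+a(x)\varpi)$. This defines a homomorphism $a$, and $H^*(A,\Z_3)=\Lambda(a,\zeta)$. Let $b$ generate $H^2(C_3,\Z_3)$. Inflating $a$ and $b$ to $C$, we have classes with the following bidegrees $(s,t)$:
$$|a|=|\zeta|=(1,0),\qquad |b|=(2,0),\qquad|\alpha|=(1,4),\qquad|\beta|=(2,12).$$

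\begin{prop}\label{coh}
We have
\begin{align*}
\hH^*(C_6,\E_*)&=\F_9[\beta^{\pm1},b^{\pm1}]\otimes\Lambda(\alpha),\\
\hH^*(C,\E_*)&=\F_9[\beta^{\pm1},b^{\pm1}]\otimes\Lambda(\alpha,\zeta,a),\\
\hH^*(\GG,\E_*)&=\F_3[\beta^{\pm1},b^{\pm2}]\otimes\Lambda(\alpha,\zeta,ab).
\end{align*}
Restriction from $\GG$ to $C$ is the evident inclusion.
\end{prop}

\begin{proof}
The class $b$ is a unit in Tate cohomology, so by (A) it is a non-zero scalar multiple of $\beta\delta^{-2}$. As $-1$ negates $\delta$, this gives the first line.

The classes $\alpha,\beta,b$ and the scalars all come from $C$. So $A$ acts trivially on $\hH^*(C_6,\E_*)$, and the Lyndon--Hochschild--Serre spectral sequence for $C_6\subset C$ collapses once $b$ is inverted. Since $\hH^*(C,-)=b^{-1}H^*(C,-)$, this gives the second line.

The map $N\to\Aut(C_3)\times\Gal$ has kernel $C$. Conjugation by $\omega^2$ negates $\varpi$, and conjugation by $\omega\phi$ fixes it. So these two elements generate $N/C$, a group of order $4$. The first fixes $\F_9$ and negates $a$ and $b$. The second acts on $\F_9$ by Frobenius and fixes $a$ and $b$. Both fix $\alpha$, $\beta$ and $\zeta$. Now take invariants and apply \eqref{brown}.
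\end{proof}

Reading off degrees, we find that
\begin{equation}\label{table}
\begin{aligned}
\hH^4(\GG,\E_4)&=\F_3\{\alpha ab\},&\qquad H^5(\GG,\E_4)&=\F_3\{\alpha b^2,\ \zeta\alpha ab\},\\
\hH^*(\GG,\E_8)&=0,& H^{13}(\GG,\E_{12})&=\F_3\{\beta ab^5\}.
\end{aligned}
\end{equation}

\begin{const}
For $X\in\kappa_2$, define $\tau(X)\in H^5(\GG,\E_4)$ by
$$d_5(\iota_X)=\tau(X)\,\iota_X.$$
The differentials are $\Z_3$-linear, so $\tau(X)$ does not depend on the choice of $\iota_X$. By the Leibniz rule, $\tau$ is a homomorphism.
\end{const}

By \eqref{table}, the first half of Theorem \ref{main} is a consequence of the following statement, which is proved in the next two sections.

\begin{thm}\label{tau}
The map $\tau:\kappa_2\to H^5(\GG,\E_4)$ is an isomorphism.
\end{thm}

\section{The vanishing line}

Let $H$ be one of $\GG$, $C$, $C_6$, and let $X\in\kappa_2$. Since $\beta$ is a permanent cycle, we can form the spectral sequence $\hE_r(H,X)=\beta^{-1}E_r(H,X)$. Proposition \ref{coh} shows that $\beta$ is a unit in Farrell--Tate cohomology, so $\hE_2(H,X)=\hH^*(H,\E_*X)$.

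\begin{lem}\label{zero}
We have $\hE_{10}(H,X)=0$.
\end{lem}

\begin{proof}
By (B), the permanent cycle $\beta^6\in E_2^{12,72}(\one)$ must be a boundary. A differential ending in filtration $12$ has length at most $12$, and so at most $9$ by sparseness. Thus $\beta^6=0$ in the ring $E_{10}(\one)$, over which $E_{10}(H,X)$ is a module.
\end{proof}

\begin{thm}\label{van}
Let $X\in\kappa_2$.
\begin{enumerate}
\item $E_{10}^{s,*}(X)=0$ for $s\ge13$. In particular, $d_r=0$ for $r>9$.
\item Any class in $E_2^{4,*}(X)$ which maps to zero in $\hE_2(X)$ is a permanent cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the maps $\ell_r:E_r^{s,*}(X)\to\hE_r^{s,*}(X)$. Suppose that $\ell_r$ is onto for $s\ge4$ and injective for $s\ge r+4$. We claim that the same holds for $\ell_{r+1}$, in the same two ranges. Indeed, a $d_r$-cycle of $\hE_r$ in filtration $s\ge4$ lifts to some $x\in E_r$, and $d_rx=0$ by injectivity. If a cycle $x$ in filtration $s\ge r+4$ has $\ell_r(x)=d_r\hat y$, then $\hat y$ lifts to some $y$, and $x=d_ry$ by injectivity.

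The map $\ell_5=\ell_2$ is onto for $s\ge4$, by \eqref{top}, and injective for $s\ge5$. So $\ell_9=\ell_6$ is onto for $s\ge4$ and injective for $s\ge9$. In turn, $\ell_{10}$ is injective for $s\ge13$. Part (1) now follows from Lemma \ref{zero}. For a class in filtration $4$, the targets of $d_5$ and $d_9$ lie in the ranges where $\ell_5$ and $\ell_9$ are injective. This gives (2).
\end{proof}

\begin{cor}\label{inj}
The homomorphism $\tau$ is injective.
\end{cor}

\begin{proof}
Suppose that $d_5(\iota_X)=0$. The target of $d_9(\iota_X)$ is a subquotient of $H^9(\GG,\E_8)=0$, so $\iota_X$ is a permanent cycle. It detects a map $\one\to X$ which is an isomorphism on $\E_*(-)$, and hence an equivalence.
\end{proof}

For surjectivity we need one non-zero differential. It is due to Hopkins and Miller, and it is forced by Lemma \ref{zero}.

\begin{lem}\label{db}
In $\hE_5(C_6,\one)$ we have $d_5(b)=c\,\alpha b^3$ for some $c\in\F_9^\times$.
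\end{lem}

\begin{proof}
The target is $\F_9\{\alpha b^3\}$. Every derivation vanishes on $\F_9$, the classes $\alpha$ and $\beta$ are permanent cycles, and $\hH^*(C_6,\E_8)=0$. If $d_5(b)$ were zero, then $d_9(b)$ would be zero too, and we would have $\hE_{10}=\hE_2\neq0$.
\end{proof}

\begin{cor}\label{four}
Every class in $E_2^{4,4}(\one)=H^4(\GG,\E_4)$ is a permanent cycle.
\end{cor}

\begin{proof}
The target of $d_5$ is $H^9(\GG,\E_8)=0$. The target of $d_9$ is $E_9^{13,12}(\one)$. By Theorem \ref{van} and \eqref{table}, it suffices to show that $d_5(\beta ab^5)\neq0$, and we may check this in $\hE_5(C,\one)$. There $a$ is a permanent cycle, by Remark \ref{wang}. The class $d_5(b)$ lies in $\F_9\{\alpha b^3,\alpha\zeta ab^2\}$, and restriction to $C_6$ shows that its first coordinate is $c$. Since $a^2=0$,
$$d_5(\beta ab^5)=\pm5c\,\alpha\beta ab^7\neq0.\qedhere$$
\end{proof}

\section{Two exotic elements}

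We construct $P,Q\in\kappa_2$ such that $\tau(P)$ restricts non-trivially to $C_6$, while $\tau(Q)$ is non-zero and restricts trivially. These two classes span $H^5(\GG,\E_4)\cong\F_3^2$. Together with Corollary \ref{inj}, this proves Theorem \ref{tau}.

\subsection{An element seen by a finite subgroup}
We have $\GG=(1+\cO S)\rtimes\langle\omega,\phi\rangle$. The homomorphism $1+xS\mapsto x \bmod S$ takes $1+\cO S$ onto the additive group $\F_9$. It carries conjugation by $\omega$ to multiplication by $\omega^{-2}$, and conjugation by $\phi$ to Frobenius. So $\GG$ acts on the plane $\F_9$ by affine maps, whose linear parts permute the two lines $\F_3$ and $\F_3\omega^2$. Hence $\GG$ permutes the six affine lines parallel to one of these. Let $V=\mathbb{C}^6$ be the permutation representation.

The element $-1$ acts trivially. The element $\rho$ acts as translation by $\omega$, which lies on neither line, so $C_3$ has two free orbits. Thus
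$$V|_{C_6}=\mathbb{C}^2\oplus V',\qquad V'=2\lambda\oplus2\bar\lambda,$$
where $\lambda$ is a character of order $3$. The Euler class of $V'$ is $b^4$.

Let $K$ be the kernel of the action on $V$. Put $F=\GG/K$ and $B=\E^{hK}$, and define
$$P=(B\wedge\Sigma^{-12}S^V)^{hF}.$$

\begin{prop}
The spectrum $P$ lies in $\kappa_2$, and $\tau(P)|_{C_6}\ne0$.
\end{prop}

\begin{proof}
The map $\one\to B$ is a $K(2)$-local $F$-Galois extension \cite[Theorem 5.4.4]{Rog}. In particular $B$ is dualizable and $B\otimes B\simeq\prod_FB$. Therefore
$$B\otimes P\simeq(B\otimes B\wedge\Sigma^{-12}S^V)^{hF}\simeq B\wedge\Sigma^{-12}S^V.$$
This equivalence is the $B$-linear extension of the canonical map $P\to B\wedge\Sigma^{-12}S^V$, which is equivariant for the trivial action on $P$. Base change along $B\to\E$ gives an equivariant equivalence
$$\E\otimes P\simeq\E\wedge\Sigma^{-12}S^V,$$
where $\GG$ acts on the left through $\E$ and on the right diagonally. As $V$ is complex, the orientation class of $S^V$ is invariant. It provides a generator $\iota_P$, so $P\in\kappa_2$.

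For the group $C_6$ we have $\Sigma^{-12}S^V=\Sigma^{-8}S^{V'}$. The inclusion $S^0\to S^{V'}$ defines a class in $\pi_{-8}(\Sigma^{-8}S^{V'})^{hC_6}$, which is detected by the Euler class $b^4\in H^8(C_6,\Z)$. Smashing with $\E$, we see that $b^4\iota_P$ is a permanent cycle in $E_2(C_6,P)$. By Lemma \ref{db}, in $\hE_5(C_6,P)$ we get
$$0=d_5(b^4\iota_P)=\bigl(4c\,\alpha b^6+b^4\tau(P)|_{C_6}\bigr)\iota_P.$$
Hence $\tau(P)|_{C_6}=-c\,\alpha b^2\ne0$.
\end{proof}

\subsection{An element seen by no finite subgroup}
By \eqref{top} there is a class $\bar y\in H^4(\GG,\E_4)$ which maps to $\alpha ab$. By Corollary \ref{four}, it detects an element $y\in F^4\pi_0\one$. Put $R=\E^{h\GG^1}$, choose $\psi\in\GG$ with $\zeta(\psi)=1$, and define $Q$ by the fiber sequence
$$Q\longrightarrow R\xrightarrow{\ \psi-1-y\ }R.$$

\begin{prop}
The spectrum $Q$ lies in $\kappa_2$. The class $\tau(Q)$ is non-zero, and it restricts to zero on $\GG^1$, hence on every finite subgroup.
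\end{prop}

\begin{proof}
The Hurewicz image of $y$ is zero, so $\psi-1-y$ and $\psi-1$ agree on $\E_*R$. By Remark \ref{wang}, $\E_*Q$ is the submodule $\E_*\subset\E_*R$. Thus $Q\in\kappa_2$, with $\iota_Q\mapsto1$. On $E_2$-terms the map $Q\to R$ is restriction to $\GG^1$, so $\tau(Q)|_{\GG^1}=d_5(1)=0$.

Suppose that $\tau(Q)=0$. As in Corollary \ref{inj}, $\iota_Q$ is then a permanent cycle. So there is $v\in\pi_0R$ with Hurewicz image $1$ and $\psi v=(1+y)v$. By sparseness $v=1+w$ with $w\in F^4\pi_0R$, and
$$\psi w-w=y+yw\equiv y\pmod{F^5}.$$
No differential ends in filtration $4$, so $F^4/F^5$ is a subgroup of $H^4(\GG^1,\E_4)$. Therefore $\bar y|_{\GG^1}$ lies in the image of $\psi-1$, and the Wang sequence gives $\zeta\bar y=0$. But $\zeta\bar y=\zeta\alpha ab$ is non-zero, by \eqref{table}.
\end{proof}

\section{The $E(2)$-local Picard group}

The fracture square builds an $E(2)$-local spectrum from its $K(2)$-localization, its $E(1)$-localization and a gluing map. We therefore study $\pi_0L_1X$ for $X\in\kappa_2$. We begin with the necessary algebra. Write $T^{s,t}$ for the part of $v_1^{-1}H^s(\GG,\E_*/3)$ in internal degree $t$.

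\begin{lem}\label{alg}
We have $T^{s,t}=0$ for $s\ge5$. Every element of $T^{4,4}$ is the image of a class in $H^4(\GG,\E_4)$ which maps to zero in $\hH^4(\GG,\E_4)$.
\end{lem}

\begin{proof}
Since $\hH^*(\GG,\E_8)=0$, the group $\hH^0(\GG,\E_8/3)$ is zero, and so $v_1^2=0$ in $\hH^*(\GG,\E_*/3)$. This gives the first claim. By \eqref{top}, it also shows that
$$\nu:u_1^{-1}\E_4/3\longrightarrow T^{4,4}$$
is onto. We will show that $D=\E_4/(3,u_1^\infty)$ has zero $\bS$-coinvariants. Granting this, any element of $u_1^{-1}\E_4/3$ is the reduction of some $x\in\E_4$ plus a finite sum of terms $gz-z$. Its image under $\nu$ is the image of $\nu(x)\in H^4(\GG,\E_4)$, and $\nu(x)$ vanishes in Farrell--Tate cohomology, as required.

The residue of a differential form on $\F_9((u_1))$ does not depend on the coordinate. So the residue pairing and (C) give $\bS$-equivariant isomorphisms
$$\Hom_{\F_9}(D,\F_9)\cong\Hom_{\E_0}(\E_4,\Omega^1_{\E_0/\W}/3)\cong(\E_0/3)\otimes\det.$$
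Modulo $3$, the character $\det$ takes values in $\{\pm1\}$. An invariant of the right hand side is thus a power series $f$ with $gf=\det(g)f$ for all $g\in\bS$. Then $f^2$ is invariant, so $f$ is constant by Lemma \ref{inv}. Since $\det(\omega)=-1$, we get $f=0$. The dual of $D_{\bS}$ is therefore zero.
\end{proof}

Let $M_2$ be the fiber of $L_2\to L_1$. If $Y$ is an $\E$-module and $3,u_1$ is a regular sequence on $\pi_*Y$, then the standard formulas for localization read
\begin{equation}\label{loc}
\pi_*(L_1Y/3)=u_1^{-1}\pi_*Y/3,\qquad \pi_*M_2Y=\pi_{*+2}Y/(3^\infty,u_1^\infty).
\end{equation}
Let $X\in\kappa_2$. The formulas apply to $\E^{\otimes(s+1)}\otimes X$, whose homotopy is $\map(\GG^s,\E_*)$. So the construction of \S\ref{descent}, with $\Phi=L_1(-)/3$ or $\Phi=M_2$, gives spectral sequences
\begin{align}
T^{s,t}&\Longrightarrow\pi_{t-s}(L_1X/3),\label{ssT}\\
H^s(\GG,\E_{t+2}/(3^\infty,u_1^\infty))&\Longrightarrow\pi_{t-s}M_2X,\label{ssM}
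\end{align}
both with finite filtrations. The homotopy of $M_2(\E\otimes X)$ is torsion and in even degrees, so $\pi_0L_1(\E\otimes X)=\E_0X$. We obtain a Hurewicz map
$$h:\pi_0L_1X\longrightarrow(\E_0X)^{\GG}=\Z_3\,\iota_X,$$
which is compatible with products. It is proved in \cite{GHM} that $h$ is an isomorphism. The following weaker statement is enough for us.

\begin{prop}\label{hur}
Let $X\in\kappa_2$. The image of $h$ contains $\iota_X$, and the kernel of $h$ is contained in the image of $\pi_0X$.
\end{prop}

\begin{proof}
We first prove:
\begin{itemize}
\item[$(*)$] If $f\in\pi_0L_1X$ and $h(f)$ is divisible by $3$, then $f=3f'+z$, where $z$ comes from $F^4\pi_0X$. In particular $h(f)=3h(f')$.
\end{itemize}
By Lemma \ref{alg} and sparseness, \eqref{ssT} collapses, and the elements of positive filtration in $\pi_0(L_1X/3)$ form the group $T^{4,4}$. The reduction of $f$ is such an element. By Lemma \ref{alg} and Theorem \ref{van}(2), it is the image of a permanent cycle in $E_2^{4,4}(X)$. This cycle is represented by some $z\in F^4\pi_0X$. Then $f-z$ reduces to zero in $\pi_0(L_1X/3)$, which proves $(*)$.

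The class $3\iota_X$ is a permanent cycle, because $3\tau(X)=0$, $H^9(\GG,\E_8)=0$ and there are no longer differentials. So $3\iota_X$ is in the image of $h$. By $(*)$, so is $\iota_X$.

Now let $\partial:\pi_0L_1X\to\pi_{-1}M_2X$ be the boundary map, whose kernel is the image of $\pi_0X$. By $(*)$, the group $\partial(\ker h)$ is $3$-divisible. The terms of \eqref{ssM} which contribute to $\pi_{-1}M_2X$ are the groups $H^{2k-1}(\GG,\E_{2k}/(3^\infty,u_1^\infty))$ with $k\ge1$. The central element $4\in\GG$ acts trivially on cohomology and as $4^{-k}$ on the coefficients, so $4^k-1$ annihilates such a term. Only finitely many terms contribute, so a power of $3$ annihilates $\pi_{-1}M_2X$. Hence $\partial(\ker h)=0$.
\end{proof}

We recall two results of Hovey and Sadofsky \cite{HoSa}. An invertible object of $\cL_2$ is exotic if and only if its rational homology lies in degree $0$. At an odd prime, $\Pic(\cL_1)$ consists of the spheres. In particular $L_1Z\simeq L_1S^0$ for every $Z\in\kappa(\cL_2)$.

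\begin{thm}
Localization is an isomorphism $\kappa(\cL_2)\to\kappa_2$.
\end{thm}

\begin{proof}
For a $K(2)$-local spectrum $X$ and $g\in\pi_0L_1X$, let $Z(X,g)$ be the homotopy pullback of
$$L_1S^0\xrightarrow{\ g\ }L_1X\longleftarrow X.$$
Its $K(2)$-localization is $X$ and its $E(1)$-localization is $L_1S^0$. By the fracture square \cite[Theorem 6.19]{HoSt}, every $E(2)$-local spectrum $Z$ with $L_1Z\simeq L_1S^0$ has this form. Since $L_1$ is smashing, the same square gives
$$Z(\one,1)\simeq L_2S^0,\qquad Z(X,g)\wedge Z(X',g')\simeq Z(X\otimes X',gg').$$

We claim that $Z(\one,g)\simeq L_2S^0$ if and only if $h(g)\in\Z_3^\times$. An equivalence $Z(\one,g)\simeq Z(\one,1)$ expresses $g$ as a product of units coming from $\pi_0\one$ and $\pi_0L_1S^0$, so $h(g)$ is a unit. Conversely, suppose that $h(g)$ is a unit. The Hurewicz map $\pi_0\one\to\Z_3$ is onto, so Proposition \ref{hur} shows that $g$ lifts to $\tilde g\in\pi_0\one$. The Hurewicz image of $\tilde g$ is a unit. Hence $\tilde g$ is a self-equivalence of $\one$ carrying $1$ to $g$, and the claim follows.

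For surjectivity, let $X\in\kappa_2$ have inverse $X'$. By Proposition \ref{hur} there are $g$ and $g'$ with $h(g)=\iota_X$ and $h(g')=\iota_{X'}$. Then $h(gg')$ is an invariant generator of $\E_0(X\otimes X')\cong\E_0$, so $Z(X,g)\wedge Z(X',g')\simeq L_2S^0$ by the claim. Thus $Z(X,g)$ is invertible. It has the rational homology of $S^0$, so it is exotic, and it localizes to $X$.

For injectivity, let $Z\in\kappa(\cL_2)$ localize to $\one$. Then $Z\simeq Z(\one,g)$ and $Z^{-1}\simeq Z(\one,g')$ for some $g$ and $g'$. By the claim, $h(g)h(g')$ is a unit. So $h(g)$ is a unit, and $Z\simeq L_2S^0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
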